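\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of Approximate Universality for the Parallel,
Multi-Block and Dynamic-Decode-and-Forward Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Elia and
Kumar that explicit space-time codes attain the diversity-multiplexing
tradeoff (DMT) of the block-fading, parallel and dynamic
decode-and-forward (DDF) channels, for every fading distribution,
network size and antenna configuration.

The eigenvalue analysis of earlier proofs is replaced by one comparison
of a trace with a determinant. Suitable codes are written down in closed
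form, and their determinant property is derived from a congruence
modulo $5$. The error analysis applies equally to the original codes,
including the Alamouti-based code for a single relay.
\end{abstract}

\section{Introduction}

Under the DDF protocol \cite{AES}, a relay listens until it is able to
decode and then helps the source to transmit. The source cannot tell in
advance who will help, or when, so one code has to work over many
channels. Elia and Kumar \cite{EK} showed that multi-block codes from
cyclic division algebras meet this requirement. We give a simpler proof
of their result, under the following standing assumptions.

\begin{itemize}
\item Node $1$ is the source, nodes $2,\dots,N$ are half-duplex relays
and node $N+1$ is the destination. Antenna numbers are arbitrary, and
nodes $1,\dots,N$ have $n_t$ transmit antennas between them.
\item Transmission is synchronous and occupies $B$ blocks of
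$T\ge n_t$ channel uses.
\item The fading coefficients have an arbitrary joint distribution and
are independent of the message and the noise. A receiver knows its own
channel and which nodes are transmitting.
\item The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$.
\end{itemize}

Logarithms are to base $2$, $\|\cdot\|$ is the Frobenius norm and $\rho$
is the SNR. We write $f\doteq\rho^x$ if $\log f/\log\rho\to x$, and
$\rho^{-\infty}$ for a quantity that decays faster than every power of
$\rho$. A code family of rate $R$ bits per channel use has multiplexing
gain $r$ if $R/\log\rho\to r$.

\section{The DDF Protocol}

\subsection{The Received Signal}

For each block $b$, a codeword specifies an $n_t\times T$ matrix $C_b$
with one row for each transmit antenna in the network. Let
$\mathcal I_b$ be the set of nodes active in block $b$, so that
$\mathcal I_1=\{1\}$. If the active nodes all send their rows of $C_b$,
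a listening node $j$ receives
\[
Y_b(j)=H_b(j)\,C_b+W_b(j),
\]
where $H_b(j)$ is the channel matrix into node $j$, with zeros in the
columns of the inactive antennas.

\subsection{Outage and Performance under the Protocol}

The mutual information collected by node $j$ in the first $b$ blocks,
divided by $T$, is\footnote{This is the block-fading expression of
\cite[Sec.~3]{EK}. The outage formulas displayed in
\cite[Sec.~2]{EK} omit the logarithm taken in each block.}
\[
J_b(j)=\sum_{k=1}^{b}\log\det\bigl(I+\rho H_k(j)^\dagger H_k(j)\bigr).
\]
Fix a threshold $t$. Relay $j$ decodes after the first block $b<B$ for
which $J_b(j)\ge t$, if there is one, and is active from block $b+1$
onwards. The sets $\mathcal I_b$ are thus determined by the fading
alone. The destination is in outage if $J_B(N+1)<t$.

Let $P^{\rm DDF}_{\rm out}(r)$ be the probability of this event when
$t=rB\log\rho$. As in \cite{EK}, and following the outage formulation of
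\cite{ZT}, the DMT of the protocol is the SNR exponent of
$P^{\rm DDF}_{\rm out}(r)$. The next theorem says that it is attained.

\begin{theorem}\label{thm:ddf}
For all $N$ and $B$, all antenna numbers, all $T\ge n_t$ and all $r>0$,
there is an explicit code family of multiplexing gain $r$ whose error
probability at the destination, relay errors included, satisfies
\[
P_e\le P^{\rm DDF}_{\rm out}(r)+\rho^{-\infty}
\]
for every fading distribution. The codes may be taken to be those of
Section~\ref{sec:codes} or those of \cite{EK}.
\end{theorem}

Every receiver in the network sees a block-fading channel, so we treat
that channel first.

\section{The Block-Fading Channel}

\subsection{Outage Probability}

Let $H_1,\dots,H_B$ be $n_r\times n_t$ matrices, and let
\[
Y_b=H_bC_b+W_b\quad(1\le b\le B),\qquad
J=\sum_{b=1}^B\log\det(I+\rho H_b^\dagger H_b).
\]
The outage probability is $P_{\rm out}(r)=\Pr(J<rB\log\rho)$. A code
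family is approximately universal \cite{TV} if it attains the exponent
of $P_{\rm out}$ for every distribution of $(H_1,\dots,H_B)$.

Multi-block division-algebra codes are due to Lu \cite{Lu} and to Yang,
Belfiore and Rekaya \cite{YBR}. The proof of their approximate
universality in \cite{EK} orders the eigenvalues of the channel and of a
codeword difference. It then applies the mismatched eigenvalue bound
and eigenvalue interlacing, and selects a channel-dependent number of
eigenvalues to keep. Tavildar and Viswanath \cite{TV} instead find the
worst channel by aligning singular vectors and waterfilling. By that
route Ordentlich and Erez \cite[Thm.~3]{OE} obtain a single-block
distance bound of the same kind as \eqref{eq:key} below. None of these
steps is needed here.

The ingredients of \eqref{eq:key} are known. Luzzi and Vehkalahti
\cite{LV} bound the received distance by the arithmetic-geometric mean
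inequality when the channel has full column rank, and return to the
mismatched eigenvalue bound when $n_r<n_t$. Adding $\rho^{-1}I$ to
$H^\dagger H$ is the MMSE regularization used for lattice decoding in
\cite{ECD,JE}. The two are combined, for Gaussian-shaped lattice codes,
by Luzzi, Vehkalahti and Ling \cite{LVL}. The point exploited here is
that, on a difference of two codewords, the regularizing term is at most
$1$. The estimate therefore bounds the ordinary minimum distance, for a
channel of any rank. Unused rows, unused conjugates, silent relays and
early decoding all become zeros in the channel matrix.

The matrices below have the usual cyclic-algebra form \cite{SRS}. The
use of a prime as non-norm element comes from \cite{KR,EKPKL}, and
descent by that prime is a classical argument. Our choice of field lets
the descent be carried out with a congruence alone, with no auxiliary
primes, ideal theory or criterion for division algebras.

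\subsection{Approximately-Universal Codes}\label{sec:codes}

\subsubsection{Constructing the Algebra}

Set
\[
\nu=5^{BT}-1,\qquad \zeta=e^{2\pi\imath/\nu},\qquad \OO=\Z[\zeta].
\]
Since $4\mid\nu$, we have $\imath\in\OO$. Let $G$ be the Galois group of
$\Q(\zeta)/\Q(\imath)$ and let $n=|G|$. Then
$1,\zeta,\dots,\zeta^{n-1}$ is a $\Z[\imath]$-basis of $\OO$.

The automorphism $F:\zeta\mapsto\zeta^5$ fixes $\imath$, and its order is
the order of $5$ modulo $\nu$, namely $BT$. Hence $\sigma=F^B\in G$ has
order $T$, and $m=n/T\ge B$. Let $\phi_1,\dots,\phi_m$ represent the
cosets of $\langle\sigma\rangle$ in $G$. Automorphisms act on matrices
entry by entry.

Every $x\in\OO$ is an integer polynomial in $\zeta$, so
$F(x)\equiv x^5\pmod{5\OO}$. It follows that
\begin{equation}\label{eq:five}
x\,\sigma(x)\cdots\sigma^{T-1}(x)\in5\OO\quad\Longrightarrow\quad x\in5\OO .
\end{equation}
Indeed, the product is congruent to $x^e$ with
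$e=1+5^B+\dots+5^{B(T-1)}<5^{BT}$, while $x=F^{BT}(x)$ is congruent to
$x^{5^{BT}}$, a multiple of $x^e$.

Let $Z$ be the $T\times T$ matrix that maps $(v_0,\dots,v_{T-1})^t$ to
$(5v_{T-1},v_0,\dots,v_{T-2})^t$, so that $Z^T=5I$ (the $T$th power).
For a column $\ell=(\ell_0,\dots,\ell_{T-1})^t\in\OO^T$, let $X(\ell)$ be
the matrix with columns $Z^k\sigma^k(\ell)$, $0\le k<T$:
\[
X(\ell)=\begin{bmatrix}
\ell_0&5\sigma(\ell_{T-1})&\cdots&5\sigma^{T-1}(\ell_1)\\
\ell_1&\sigma(\ell_0)&\cdots&5\sigma^{T-1}(\ell_2)\\
\vdots&\vdots&\ddots&\vdots\\
\ell_{T-1}&\sigma(\ell_{T-2})&\cdots&\sigma^{T-1}(\ell_0)
\end{bmatrix}.
\]
Comparing columns gives $X(Z\ell)=ZX(\ell)$ and
$Z\sigma(X(\ell))=X(\ell)Z$. Define the $n\times n$ matrix
\[
S(\ell)=\diag\bigl(\phi_1(X(\ell)),\dots,\phi_m(X(\ell))\bigr).
\]
We show in two steps that
\begin{equation}\label{eq:nvd}
|\det S(\ell)|\ge1\qquad\text{for every nonzero }\ell\in\OO^T .
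\end{equation}

\emph{Step 1: $X(\ell)$ is nonsingular.} Suppose $\det X(\ell)=0$.
Modulo $5$ the matrix is triangular, so \eqref{eq:five} gives
$\ell_0\in5\OO$. Thus $\ell=Z\ell'$ with $\ell'\in\OO^T$, and
$X(\ell)=ZX(\ell')$ shows that $\det X(\ell')=0$ too. Repeating the
argument and using $Z^T=5I$, we find that $\ell$ is divisible by every
power of $5$. Hence $\ell=0$.

\emph{Step 2: $\det S(\ell)$ is a Gaussian integer.} Taking determinants
in $Z\sigma(X(\ell))=X(\ell)Z$ shows that $\sigma$ fixes $\det X(\ell)$.
Since $G$ permutes the cosets of $\langle\sigma\rangle$, it fixes
$\det S(\ell)=\prod_b\phi_b(\det X(\ell))$. This number is therefore an
algebraic integer of $\Q(\imath)$. It is nonzero by Step~1, and
\eqref{eq:nvd} follows.

\subsubsection{The Space-Time Code}

Let $M\ge2$ be even. A message is a vector $\ell\in\OO^T$ whose $nT$
coordinates over $\Z[\imath]$ lie in the $M^2$-point constellation
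\[
\{u+\imath v:\ u,v\text{ odd},\ |u|,|v|\le M-1\}.
\]
For $1\le b\le B$, the transmitted matrix $C_b$ consists of the first
$n_t$ rows of $\theta\phi_b(X(\ell))$. There are $(M^2)^{nT}$ messages,
so the multiplexing gain is $r$ exactly when $M^2\doteq\rho^{rB/n}$.

As $S$ is linear in the coordinates, there is a constant $\kappa$,
independent of $M$, such that $\|S(\ell)\|^2\le\kappa M^2$ whenever
$\ell$ is a message or a difference of two messages. Put
\[
\theta^2=\frac{\rho}{\kappa M^2}.
\]
Every codeword then has energy at most $\rho$. For distinct messages
$\ell,\ell'$, the matrix $\Delta=\theta S(\ell-\ell')$ satisfies
\begin{equation}\label{eq:two}
\|\Delta\|^2\le\rho,\qquad|\det\Delta|^2\ge\theta^{2n}.
\end{equation}

\subsubsection{Proof of Optimality}\label{sec:proof}

\begin{theorem}\label{thm:block}
For all $\rho$, $M$ and $n_r$, and every fixed $H_1,\dots,H_B$ with
$J\ge t$, minimum-distance decoding errs with probability at most
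\[
\eta=2^{\,n_rBT+1}\exp\Bigl(-\frac{n}{8\kappa}\cdot\frac{2^{t/n}}{M^2}\Bigr).
\]
\end{theorem}

\begin{proof}
Append zero columns to make each $H_b$ of size $n_r\times T$, set
$H_b=0$ for $B<b\le m$, and let $\Lambda=\diag(H_1,\dots,H_m)$. Then
$\det(I+\rho\Lambda^\dagger\Lambda)=2^J$, and the distance between the
noiseless received signals of two messages is $d=\|\Lambda\Delta\|$.
The $n\times n$ matrix
\[
A=\Delta^\dagger\bigl(\rho^{-1}I+\Lambda^\dagger\Lambda\bigr)\Delta
\]
is positive definite, with trace $\rho^{-1}\|\Delta\|^2+d^2$ and
determinant $\rho^{-n}2^J|\det\Delta|^2$. By \eqref{eq:two} and the
arithmetic-geometric mean inequality,
\begin{equation}\label{eq:key}
1+d^2\ \ge\ \Tr A\ \ge\ n(\det A)^{1/n}\ \ge\ \frac n\kappa\cdot\frac{2^{J/n}}{M^2}.
\end{equation}
An error requires the noise $W=[W_1\cdots W_B]$ to have norm at least
$d_{\min}/2$, where $d_{\min}$ is the least such distance. Since
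$\mathbb E\,e^{\|W\|^2/2}=2^{n_rBT}$, Markov's inequality bounds the
probability of this by $2^{n_rBT}e^{-d_{\min}^2/8}$. Now apply
\eqref{eq:key} and $e^{1/8}<2$.
\end{proof}

Averaging over any fading distribution gives $P_e\le\Pr(J<t)+\eta$. Each
of the following choices has multiplexing gain $r$ and
$\eta=\rho^{-\infty}$.
\begin{itemize}
\item[(a)] Let $r>0$ and $t=rB\log\rho$, and let $M$ be the largest even
integer not exceeding $\rho^{rB/(2n)}/\log\rho$. Then
$2^{t/n}/M^2\ge(\log\rho)^2$, and so
$P_e\le P_{\rm out}(r)+\rho^{-\infty}$.
\item[(b)] Let $r\ge0$, $\epsilon>0$ and $t=(r+\epsilon)B\log\rho$, and
take any $M$ with $M^2\doteq\rho^{rB/n}$. Then
$2^{t/n}/M^2\doteq\rho^{\epsilon B/n}$, and so
$P_e\le P_{\rm out}(r+\epsilon)+\rho^{-\infty}$.
\end{itemize}
This proves approximate universality. Form (b) is the one in \cite{EK}.
Form (a) avoids the limit $\epsilon\to0$, and so needs no continuity of
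the outage exponent.

\subsubsection{The Codes of Elia and Kumar}\label{sec:original}

The field $\Q(\zeta)$ is large, and was chosen to keep the proof short.
Its degree affects the constants and the decoding effort, but neither
the delay $BT$ nor the DMT. The same error analysis covers the codes of
\cite{EK}, which use smaller fields.

There, $\Q(\zeta)$ is replaced by a field $\mathbb L$ of degree $n=mT$
over $\Q(\imath)$ with group
$\langle\phi\rangle\times\langle\sigma\rangle$, and $\phi_b=\phi^{b-1}$.
The number $5$ is replaced by an element $\gamma$, fixed by $\sigma$ and
chosen so that the matrices $X(\ell)$ represent a division algebra.
Coordinates are taken in a basis of $\mathbb L/\Q(\imath)$, as the rate
count in \cite{EK} requires.

For these codes Step~1 is part of the definition. Step~2 is unchanged,
once $X(\ell)$ is multiplied by a fixed integer to clear denominators.
So \eqref{eq:two} holds, and with it Theorem~\ref{thm:block}. Any other
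normalization with $\theta^2M^2\doteq\rho$ amounts to replacing $\rho$ by
$\rho^{1+o(1)}$. This changes $J$ by $o(\log\rho)$, uniformly in the
channel, and does not affect (b).

\subsection{The Parallel and MIMO-OFDM Channels}

A parallel channel with $B$ branches obeys the same equations. The
matrices $C_1,\dots,C_B$ are now sent simultaneously, so the rate is
counted over $T$ channel uses. Replacing $rB$ by $r$ in the outage event,
and in the choices of $t$ and $M$ above, proves approximate universality
for this channel. MIMO-OFDM is the case in which the branches are the
subcarriers. Their correlation is immaterial, because
Theorem~\ref{thm:block} holds for each realization separately.

\section{Codes Attaining the DMT of the DDF Protocol}\label{sec:ddf}

We use the assignment of \cite{EK}: each transmit antenna in the network
is given one row of $C_1,\dots,C_B$. The source sends its rows in every
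block. An active relay sends its rows of the codeword it has decoded,
whether or not that codeword is correct.

\begin{proof}[Proof of Theorem~\ref{thm:ddf}]
Fix a fading realization for which the destination is not in outage.
This fixes the sets $\mathcal I_b$. Consider an ideal network with the
same message, noise and sets $\mathcal I_b$, in which every active relay
sends its rows of the true codeword.

In the ideal network, a node $j$ that decodes after block $b$ sees the
block-fading channel
\[
H_1(j),\dots,H_b(j),0,\dots,0,
\]
for which $J=J_b(j)\ge t$. By Theorem~\ref{thm:block}, its
minimum-distance decoder errs with probability at most $\eta$, where
$n_r$ is taken to be the largest number of receive antennas at any node.
At most $N$ nodes decode, so all of them are correct with probability at
least $1-N\eta$.

Use the same decoders in the real network. Whenever all the ideal
decisions are correct, induction on $b$ shows that the two networks
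carry identical signals in every block. The real destination is then
correct as well. Averaging over the fading,
\[
P_e\le\Pr\bigl(J_B(N+1)<t\bigr)+N\eta .
\]
Choice (a) of Section~\ref{sec:proof} now gives the theorem.
\end{proof}

Choice (b) gives, in the same way,
$P_e\le P^{\rm DDF}_{\rm out}(r+\epsilon)+\rho^{-\infty}$ for every
$r\ge0$ and every $M$ with $M^2\doteq\rho^{rB/n}$. Multiple antennas have
been allowed throughout and need no separate treatment.

\section{The Alamouti-Based Code for a Single Relay}

For one relay and single-antenna nodes, \cite{EK} also gives a code with
$T=2$ built from Alamouti blocks. It too is covered by \eqref{eq:key}.

Let $\mathbb K/\Q$ be cyclic of odd degree $m\ge B$, so that $\mathbb K$
is real. Let $\phi$ generate the Galois group of
$\mathbb K(\imath)/\Q(\imath)$; it commutes with complex conjugation.
Take $\ell_0,\ell_1$ with QAM coordinates in a basis of
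$\mathbb K(\imath)/\Q(\imath)$ consisting of algebraic integers, and put
\[
C_b=\theta\phi^{b-1}(X),\qquad
X=\begin{bmatrix}\ell_0&-\ell_1^*\\ \ell_1&\ell_0^*\end{bmatrix}.
\]
With $n=m$, there are again $(M^2)^{nT}$ messages.

For a nonzero difference $(\ell_0,\ell_1)$ of messages, let
$u_b=\phi^{b-1}(|\ell_0|^2+|\ell_1|^2)$ for $1\le b\le m$. These numbers
are positive, and their product is a rational integer, hence at least
$1$. Choose $\kappa$ so that $2\sum_bu_b\le\kappa M^2$ for all messages
and differences, and define $\theta$ as before. The rows of
$\phi^{b-1}(X)$ are orthogonal, each of squared length $u_b$. The
received distance is therefore $\|\Lambda\Delta\|$, with the $m\times m$
matrices
\[
\Delta=\theta\diag(\sqrt{u_1},\dots,\sqrt{u_m}),\qquad
\Lambda=\diag(\|H_1\|,\dots,\|H_B\|,0,\dots,0).
\]
Here $\Delta$ satisfies \eqref{eq:two}, and
$\det(I+\rho\Lambda^\dagger\Lambda)=2^J$ because each $H_b$ is a single
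row. Thus \eqref{eq:key} holds, Theorem~\ref{thm:block} follows for
$n_r=1$, and Section~\ref{sec:ddf} shows that this code also attains the
DMT of the protocol.

\end{document}
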